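# Convergent perturbation expansions for the first excited state of the two-site Holstein model at arbitrary coupling and hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

The perturbation series for the first excited state of a two-site Holstein polaron are studied to all orders. In the adiabatic phonon basis, the series for the energy, the wave function and the charge–deformation correlations are shown to have radius of convergence at least $t/5\omega_0$ whenever the hopping $t$ exceeds $5\omega_0$. The bound holds at every coupling strength, including the self-trapping crossover. For bounded hopping, the modified Lang–Firsov (MLF) expansion converges at every coupling once a block of phonon states of coupling-independent size is diagonalized. Together the two expansions give the energy at order $n$ to within $2^{-n-1}\omega_0$, for all values of the parameters. The change of basis is necessary: for any fixed block size, the MLF series fails to converge to the exact energy in a range of intermediate couplings when $t/\omega_0$ is large.

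## I. INTRODUCTION

The two-site Holstein model [1] is the smallest system in which an electron changes from a delocalized carrier to a small polaron as the electron–phonon coupling grows. Its strong-coupling side is usually treated with the Lang–Firsov (LF) transformation [2]. The modified LF (MLF) transformation makes the phonon displacement variational in order to reach weaker couplings.

Following their work on the ground state [3], Chatterjee and Das [4] computed the first excited energy to sixth order, and the wave function to fifth order, in several phonon bases. The MLF basis performed best. Its corrections decreased rapidly at all the couplings examined for $t/\omega_0=0.6$. For $t/\omega_0=1.1$ and $2.1$ the wave function was less satisfactory at intermediate coupling. This evidence does not decide whether the series converge, or whether any expansion works for all couplings and hoppings.

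The model is equivalent to the quantum Rabi model, whose spectrum Braak [5] expressed through the zeros of transcendental functions. Batchelor [6] has given approximations to those functions that converge geometrically at fixed parameters. Displaced-oscillator approximations have also been developed extensively [7]. For the perturbation series, the only convergence criterion known to us that holds at every coupling is the norm bound $t<\omega_0/2$ for the LF expansion in the hopping [8,9].

At large hopping the natural basis is the Born–Huang basis [10], which has been used numerically for the dimer [11]. The closest rigorous work is that of Batchelor and Li [12]. They eliminated the upper adiabatic surface with a controlled error, near the barrier top and in a limit where the hopping grows as the square of the coupling. They did not consider the perturbation series. A difficulty for any uniform result is that the excitation gap at the self-trapping point closes as $(t/\omega_0)^{-1/3}$ [13].

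Here we prove geometric convergence with a ratio and an energy error bound independent of both parameters. We also prove that the MLF method alone cannot achieve this.

Section II introduces the two phonon bases and a convergence criterion. Section III treats the adiabatic expansion, the MLF expansion at bounded hopping and the failure of the MLF expansion at large hopping, and ends with our conclusions.

## II. FORMALISM

We set $\omega_0=1$ and the site energy to zero, and write $g$ for the coupling $g_+$ of Ref. [4]. After the in-phase vibration is removed, the one-electron Hamiltonian is

$$H_d=d^\dagger d+g(n_1-n_2)(d+d^\dagger)-t(c_1^\dagger c_2+c_2^\dagger c_1),\qquad g,t>0. \tag{1}$$

Let $\psi_\pm(x)$ be the amplitudes of the bonding and antibonding states $|\pm\rangle$, with $x=(d+d^\dagger)/\sqrt2$ and $k=\sqrt2\,g$. Then

$$H_d+\tfrac12=-\tfrac12\partial_x^2+\tfrac12x^2+\begin{pmatrix}-t&kx\\ kx&t\end{pmatrix}. \tag{2}$$

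There are two invariant sectors. In the even sector $\psi_+$ is even and $\psi_-$ is odd; in the odd sector these parities are reversed. The ground state is nondegenerate at every coupling [14], so it stays in the even sector.

The first excited energy $E_1$ is the lowest level of the odd sector, by the following interlacing argument [12]. On the half-line $x>0$, the functions with $\psi_+(0)=\psi_-(0)=0$ have codimension one in the form domain of either sector. By the min–max principle, the lowest odd level therefore cannot exceed the second even level.

From now on we work in the odd sector. In the basis $|-,0\rangle,|+,1\rangle,|-,2\rangle,\dots$, labelled by the phonon number alone, the Hamiltonian is

$$J=N+gX+t\Pi,\qquad N=d^\dagger d,\quad X=d+d^\dagger,\quad \Pi=(-1)^N. \tag{3}$$

Both expansions considered below split the Hamiltonian as $H_0+V$, with

$$H_0=\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix},\qquad V=\begin{pmatrix}0&B^\dagger\\ B&V_2\end{pmatrix}. \tag{4}$$

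**The MLF basis.** Displacing the oscillator by $\lambda$ turns Eq. (3) into

$$\tilde J=(d^\dagger+\kappa)(d+\kappa)+tW-g^2,\qquad \kappa=g-\lambda,\quad W=e^{2\lambda(d^\dagger-d)}\,\Pi. \tag{5}$$

The operator $W$ is Hermitian and unitary. The LF basis has $\lambda=g$. In the MLF basis $\lambda$ minimizes $\lambda^2-2g\lambda-te^{-2\lambda^2}$, so that

$$\lambda=\frac{g}{1+2te^{-2\lambda^2}},\qquad \kappa=2t\lambda e^{-2\lambda^2}. \tag{6}$$

In both cases $0\le\kappa\le\min(g,t)$.

For $M\ge2$, the *$M$-block expansion* takes $h_1$ to be the full matrix of $\tilde J$ on the states $n<M$, and $h_2$ to be its diagonal part on the states $n\ge M$. The scheme of Ref. [4] is the case $M=2$.

**The adiabatic basis.** Define

$$R=\sqrt{t^2+k^2x^2},\qquad \tan2\vartheta=\frac{kx}{t},\qquad a=\vartheta'=\frac{kt}{2R^2},$$

with $|\vartheta|<\pi/4$, and write

$$(\psi_+,\psi_-)=\phi\,(\cos\vartheta,-\sin\vartheta)+\chi\,(\sin\vartheta,\cos\vartheta).$$

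In the odd sector $\phi$ is odd and $\chi$ is even. The kinetic energy becomes $\frac12\int(|\phi'+a\chi|^2+|\chi'-a\phi|^2)$. After one integration by parts, Eq. (2) takes the form (4) with

$$h_{1,2}=-\tfrac12\partial_x^2+U_\mp,\qquad U_\mp=\tfrac12x^2+\tfrac12a^2\mp R,\qquad B=a\,\partial_x+\tfrac12a',\qquad V_2=0. \tag{7}$$

The phonon basis now consists of the eigenstates of two scalar anharmonic oscillators, and $H_0$ is the diagonal part of the Hamiltonian in that basis. We call the resulting series the *adiabatic expansion*.

**The series.** In both cases $H_0$ has compact resolvent and $V$ is relatively compact. Thus $H(z)=H_0+zV$ is an entire family of type (A) [8]. The Rayleigh–Schrödinger series are the Taylor series

$$E(z)=\sum_nE^{(n)}z^n,\qquad \psi(z)=\sum_n\psi^{(n)}z^n,\qquad \langle\psi^{(0)}|\psi(z)\rangle=1,$$

evaluated at $z=1$. Here $E^{(0)}$ is the lowest eigenvalue of $h_1$. Additive constants in the Hamiltonian are dropped when convenient.

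The charge–deformation correlations of Ref. [4] are, in the original frame,

$$\langle n_1u_{1,2}\rangle=-\tfrac12g\pm\tfrac14\langle(n_1-n_2)X\rangle. \tag{8}$$

The following criterion combines Feshbach elimination [15] with the usual contour argument [8].

**Lemma 1.** *Suppose that $E^{(0)}$ is simple and that the other eigenvalues of $h_1$ exceed it by at least $\Gamma>0$. Choose $\mu>0$ and put*

$$A=h_1-E^{(0)}+\mu,\qquad \theta=\frac{\Gamma}{2\mu+\Gamma},\qquad r=\theta\mu.$$

*Suppose that a strictly positive operator $F$ satisfies*

$$h_2-E^{(0)}-r\ge F,\qquad -cF\le V_2\le cF,\qquad \|F^{-1/2}BA^{-1/2}\|\le b.$$

*If $\rho>1$ and*

$$\rho^2b^2<\theta\,(1-\rho c), \tag{9}$$

*then $E(z)$ and $\psi(z)$ are holomorphic for $|z|\le\rho$, and $E(1)$ is the lowest eigenvalue of $H_0+V$. Moreover,*

$$|E^{(n)}|\le r\rho^{-n}\qquad(n\ge1).$$

*The wave function truncated at order $n$, and the correlations (8) computed from it, have errors $O(\rho^{-n})$.*

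*Proof.* Let $|z|\le\rho$ and $|E-E^{(0)}|\le r$. The Hermitian part of $h_2+zV_2-E$ is at least $(1-\rho c)F$, so the second component of an eigenvector $(\phi,\chi)$ can be eliminated. This leaves

$$(h_1-E-\Sigma)\phi=0,\qquad \Sigma=z^2B^\dagger(h_2+zV_2-E)^{-1}B,$$

where

$$\|A^{-1/2}\Sigma A^{-1/2}\|\le\frac{\rho^2b^2}{1-\rho c}<\theta.$$

On the circle $|E-E^{(0)}|=r$,

$$\|A(h_1-E)^{-1}\|\le\max\Big(\frac{\mu}{r},\ \frac{\mu+\Gamma}{\Gamma-r}\Big)=\frac1\theta.$$

Hence no eigenvalue lies on the circle. At $z=0$ the circle encloses exactly one simple eigenvalue, so it does so for all $|z|\le\rho$. That eigenvalue and its projection are holomorphic.

On the orthogonal complement of $\psi^{(0)}$, the bound $1/\theta$ holds inside the circle too. The eigenvector therefore cannot be orthogonal to $\psi^{(0)}$, and $\psi(z)$ is holomorphic in the graph norm of $H_0$. This norm controls the operator in Eq. (8).

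As $z$ runs from $0$ to $1$, no eigenvalue passes the point $E^{(0)}-r$, so $E(1)$ is the lowest one. Cauchy's estimates give the stated bounds. ∎

## III. RESULTS AND DISCUSSIONS

### Convergence in the adiabatic basis

**Theorem 1.** *For $t>5$ and every $g>0$, the adiabatic expansion converges to the first excited state, with radius of convergence at least $t/5$. The odd-order energy corrections vanish, and*

$$|E^{(n)}|\le\frac1{10}\Big(\frac5t\Big)^n\qquad(n\ge1). \tag{10}$$

*The wave function and the correlations have errors $O((5/t)^n)$ at order $n$.*

The lower surface $U_-$ passes from a single well, through a quartic well, to a double well. We need a gap estimate that covers all three shapes. It follows from the fact that $U_-$ is always a convex function of $x^2$.

**Lemma 2.** *Let $U$ be a smooth convex function of $x^2$, growing quadratically in $x$, with $\min U=0$. Consider $-\frac12\partial_x^2+U$ on $x>0$ with a Dirichlet condition at $0$. If its two lowest eigenvalues are $\mu$ and $\mu+\Gamma$, then $\Gamma\ge\mu/8$.*

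*Proof.* Let $\phi_0>0$ and $\phi_1$ be the two eigenfunctions, and let $x_0$ be a minimum point of $U$. The function $w=-\phi_0'/\phi_0$ obeys

$$w'=w^2+2(\mu-U). \tag{11}$$

The quantity $\phi_0^2w'$ has derivative $-2U'\phi_0^2$. It starts at $\phi_0'(0)^2>0$, does not decrease before $x_0$, and then falls to zero at infinity. Hence $w'>0$.

The Darboux transform [16] $f=\phi_1'+w\phi_1$ vanishes at $0$ and at infinity, and satisfies

$$-\tfrac12f''+Yf=\Gamma f,\qquad Y=\tfrac12(w^2+w')=w^2+\mu-U.$$

Evaluating this equation at a maximum of $|f|$ gives $\Gamma\ge\min Y$.

Since $Y\ge w^2/2$ and $Y\ge U-\mu$, the function $Y$ diverges at both ends. It therefore has a positive minimum at an interior point $x_*$. The hypotheses and the claim are invariant under rescaling of $x$, so we may assume $Y(x_*)=1$. It remains to show $\mu\le8$.

Put $v=|w(x_*)|$. From $Y(x_*)=1$ and $Y'(x_*)=0$ we obtain

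$$v^2<2,\qquad U_*:=U(x_*)=\mu-1+v^2,\qquad U'(x_*)=2w(x_*)(2-v^2). \tag{12}$$

Suppose that $\mu>8$. Then $U_*>7$, so $\ell=|x_*-x_0|$ is positive. We bound $\ell$ from above by a trial function, and then bound $U_*$ by convexity.

Between $x_0$ and $x_*$, convexity in $x^2$ gives

$$U\le U_*\frac{x^2-x_0^2}{x_*^2-x_0^2}\le U_*\,\xi(2-\xi),\qquad \xi=\frac{|x-x_0|}{\ell}.$$

For the trial function $\sin\pi\xi$ on this interval, the mean of $\xi(2-\xi)$ is $\frac23+\frac1{2\pi^2}<0.72$. Thus $\mu\le\pi^2/2\ell^2+0.72\,U_*$, and Eq. (12) yields

$$\frac{\pi^2}{2\ell^2}>2.24+0.72\,(1-v^2). \tag{13}$$

The tangent inequality for a convex function of $x^2$ gives

$$U_*\le|U'(x_*)|\,\frac{|x_*^2-x_0^2|}{2x_*}.$$

If $x_*>x_0$, the last fraction is at most $\ell$. If $x_*<x_0$, it equals $\ell+\ell^2/2x_*$, and we need a lower bound on $x_*$.

In this second case $w(x_*)=-v$, and $U\ge U_*$ on $(0,x_*)$. On that interval $s=-w-v$ decreases from $\infty$ to $0$. By Eq. (11),

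$$-s'\le s^2+2vs+2-v^2\le2s^2+2.$$

Hence $x_*\ge\int_0^\infty ds/(2s^2+2)=\pi/4$. In both cases, therefore,

$$U_*\le2v(2-v^2)\Big(\ell+\frac{2\ell^2}{\pi}\Big). \tag{14}$$

Either range of $v$ now gives a contradiction.

- If $v\le1$, Eq. (13) gives $\ell<1.49$. Equation (14) then gives $U_*<2.18\times2.91<7$, whereas $U_*>7$.
- If $v>1$, Eq. (13) gives $\ell<1.81$. Equation (14) then gives $U_*<2\times3.9<8$, whereas $U_*>\mu>8$. ∎

*Proof of Theorem 1.* We first bound the nonadiabatic coupling by the kinetic energy.

The function $\zeta=x/R$ satisfies $\zeta''=-12a^2\zeta$. For odd $\phi$ this gives the Hardy-type inequality

$$\|\phi'\|^2-12\|a\phi\|^2=\int\zeta^2\,|(\phi/\zeta)'|^2\ge0. \tag{15}$$

Write $B\phi=a(\phi'+q\phi)$, with $q=a'/2a=-k^2x/R^2$. A direct calculation gives $q^2-q'=4a^2$. Since $a\le k/2t$, integration by parts and Eq. (15) give

$$\|B\phi\|^2\le\frac{k^2}{4t^2}\big(\|\phi'\|^2+4\|a\phi\|^2\big)\le\frac{k^2}{3t^2}\|\phi'\|^2. \tag{16}$$

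Next we locate $E^{(0)}$. Let $U_0$ be the minimum of $\frac12x^2-R$, attained at $x_0\ge0$. Explicitly,

$$U_0=-t\quad(k^2\le t),\qquad U_0=-\frac{k^2}{2}-\frac{t^2}{2k^2}\quad(k^2\ge t).$$

In particular $U_0\le-k^2/2$. Since $R$ is convex, $\frac12x^2-R\le U_0+\frac12(x-x_0)^2$.

Take the odd trial function that equals $(x-x_0)e^{-(x-x_0)^2/2}$ for $x>x_0$ and vanishes on $[0,x_0]$. Its kinetic and harmonic energies are each $3/4$. By Eq. (15), the term $a^2/2$ contributes at most $1/16$. Hence

$$E_1+\tfrac12\le E^{(0)}\le U_0+\tfrac{25}{16}. \tag{17}$$

Now apply Lemma 1 with $\mu=E^{(0)}-\min U_-$. Equation (17) gives $\mu\le25/16$, and $A\ge-\frac12\partial_x^2$. As a function of $y=x^2$,

$$U_-=\frac y2-\sqrt{t^2+k^2y}+\frac{k^2t^2}{8(t^2+k^2y)^2}$$

is convex. Lemma 2 therefore allows the choice $\Gamma=\mu/8$. This gives $\theta=1/17$ and $r<1/10$.

Since $h_2\ge t$,

$$h_2-E^{(0)}-r\ge t+\frac{k^2}{2}-\frac{25}{16}-\frac1{10}\ge\frac{k^2}{2}.$$

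Take $F=k^2/2$ and $c=0$. By Eq. (16) we may take $b^2=4/(3t^2)$, which does not depend on the coupling. For $\rho=t/5$, condition (9) reads $4/75<1/17$, and this holds.

Finally, $\chi\to-\chi$ maps $H(z)$ to $H(-z)$, so $E(z)$ is even. ∎

Summing Eq. (10) shows that the unperturbed adiabatic energy alone has error at most $2.5/(t^2-25)$, at every coupling.

### Convergence in the MLF basis at bounded hopping

**Theorem 2.** *For each $T>0$ there is a constant $C_T$ with the following property. Let $t\le T$, $g>0$ and $M>C_T^2$. Then the $M$-block expansion, in either the MLF or the LF basis, converges to the first excited state, and*

$$|E^{(n)}|\le\tfrac12\big(C_T/\sqrt M\big)^n\qquad(n\ge1).$$

*The wave function and the correlations converge at the same rate.*

Two limits need care: $g\to\infty$, and the resonance $t=\frac12$, $g\to0$, where the lowest odd level becomes degenerate. Write $\hat g=\min(1,g)$.

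**Lemma 3.** *For each $T>0$ there is $c_T\in(0,1]$ such that, for $0\le t\le T$ and $g>0$, the two lowest eigenvalues of $J$ differ by at least $c_T\hat g$.*

*Proof.* Call the difference $\delta$. It is continuous in $(g,t)$. It is positive for $g>0$, because $J$ is tridiagonal with nonzero off-diagonal entries. At $g=0$ it vanishes only for $t=\frac12$.

In the LF basis, $\tilde J+g^2=N+tW$. Every matrix element of the unitary operator $W$ tends to zero as $g\to\infty$. Since $(N+1)^{-1/2}$ is compact,

$$\|(N+1)^{-1/2}W(N+1)^{-1/2}\|\to0.$$

Thus $\delta\to1$, uniformly for $t\le T$.

It remains to treat the region $|t-\frac12|\le\frac14$, $g\le\frac1{16}$. There the block of $J$ on $n=0,1$ has eigenvalues $e_0<e_1<1$, with $e_1-e_0\ge2g$. The block on $n\ge2$ is at least $2$, because $X\ge-(N+1)$. The link between the two blocks is bounded by

$$2\sqrt2\,g|\psi_1\psi_2|\le2g^2|\psi_1|^2+|\psi_2|^2.$$

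By the min–max principle, the second eigenvalue of $J$ is at least $e_1-2g^2$, and the first is at most $e_0$. Hence $\delta\ge g$ in this region. Compactness covers the remaining parameters. ∎

*Proof of Theorem 2.* Drop the constant $-g^2$ in Eq. (5), and put $L=(d^\dagger+\kappa)(d+\kappa)$ and $\mu=\frac12(2t+1)^2$. We have

$$E^{(0)}\le\kappa^2+t,\qquad N\le2L+2\kappa^2.$$

On the block, $L\le h_1+t$. Since $\kappa\le t$, it follows that on the block

$$N+1\le2(h_1-E^{(0)})+4\kappa^2+4t+1\le2A. \tag{18}$$

Let $Q$ project on the states $n\ge M$. For $\phi$ in the block, $\Pi\phi$ is also in the block, so

$$B\phi=\kappa Qd^\dagger\phi+tQW\phi,\qquad QW\phi=Q\big(e^{2\lambda(d^\dagger-d)}-1\big)\Pi\phi.$$

The norm of $QW\phi$ is bounded both by $\|\phi\|$ and by $4\lambda\|(N+1)^{1/2}\phi\|$. Using $\kappa\le\min(g,t)$ and $\lambda\le g$, we obtain

$$\|B\phi\|\le(1+4t)\,\hat g\,\|(N+1)^{1/2}\phi\|. \tag{19}$$

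For $M\ge4t+1$ and any $r\le\frac12$,

$$h_2-E^{(0)}-r\ge N-2t-\tfrac12\ge N/2.$$

Also,

$$|\langle\chi|V_2|\chi\rangle|\le2\kappa\|\chi\|\,\|N^{1/2}\chi\|+2t\|\chi\|^2.$$

With Eqs. (18) and (19), we may therefore take

$$F=\frac N2,\qquad c=\frac{8t}{\sqrt M},\qquad b^2=\frac{4(1+4t)^2\hat g^2}{M}. \tag{20}$$

We still need the gap of the block. Take $M$ so large, depending only on $T$, that $c\le\frac12$ and $b^2\le\frac12$. Completing the square in $\chi$ gives, for $\psi=(\phi,\chi)$,

$$\langle\psi|H_0+V-E^{(0)}|\psi\rangle\ge\langle\phi|h_1-E^{(0)}-2b^2A|\phi\rangle\ge-2b^2\mu\|\phi\|^2.$$

So $E^{(0)}$ exceeds the exact lowest level by at most $2b^2\mu$. The second eigenvalue of $h_1$ is at least the exact second level, by the min–max principle.

By Lemma 3, the gap of $h_1$ is thus at least $c_T\hat g-2b^2\mu$. Since $\hat g^2\le\hat g$, this is at least $\Gamma=\frac12c_T\hat g$ once $M$ exceeds a constant depending only on $T$.

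With this choice,

$$r<\tfrac12,\qquad \theta\ge\frac{c_T\hat g}{4(2T+1)^2}.$$

By Eq. (20), both $b^2/\theta$ and $c^2$ are at most $1/M$ times a constant depending only on $T$. Condition (9) therefore holds with $\rho=\sqrt M/C_T$, for $C_T$ large enough. ∎

In the LF basis there is also a simple test that can be applied at given parameters. Let $\delta_M$ be the smaller of $1$ and the gap of the diagonalized block. The series converges whenever

$$M>4t+\frac12+\frac{2t^2}{\delta_M}. \tag{21}$$

To see this, use $\|B\|\le t$, $\|V_2\|\le2t$, $\Gamma=\delta_M$ and $F=M-2t-\frac12$ in Lemma 1. Take $\mu$ large, so that $r$ approaches $\delta_M/2$, and take $\rho$ close to $1$.

Theorems 1 and 2 together cover all parameters.

**Corollary.** *There is an absolute constant $M_0$ with the following property. Use the $M_0$-block MLF expansion for $t\le10$ and the adiabatic expansion for $t>10$. Then, for all $g,t>0$ and all $n\ge0$, the energy summed through order $n$ differs from $E_1$ by at most $2^{-n-1}$. The wave function and the correlations have errors $O(2^{-n})$.*

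*Proof.* Choose $M_0>4C_{10}^2$. In both regions $|E^{(m)}|\le2^{-m-1}$ for $m\ge1$. Sum over $m>n$. ∎

### Failure of the MLF expansion at large hopping

The restriction to bounded hopping in Theorem 2 cannot be removed.

**Theorem 3.** *Fix $M\ge2$ and $\frac12<\gamma<1$, and let $g^2=\gamma t$. For all sufficiently large $t$, the $M$-block MLF series does not converge to $E_1$. More precisely, as $t\to\infty$, each fixed-order truncation equals $-t+O(1)$. The full series either diverges or has sum $-t+o(t)$, whereas*

$$E_1\le-t-\frac{(2\gamma-1)^2}{4\gamma}\,t+O(1). \tag{22}$$

*Proof.* Equation (22) is Eq. (17) with $k^2=2\gamma t$; the trial-function argument for Eq. (17) holds for every $t$. Below, constants may depend on $M$ and $\gamma$ but not on $t$.

*(i) The displacement.* The minimizing $\lambda$ has energy at most $-t$, the value at $\lambda=0$. Since $\lambda^2-2g\lambda\ge-g^2$, this forces $e^{-2\lambda^2}\ge1-\gamma$.

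Equation (6) then gives first $\lambda^2=O(1/t)$, and next $\lambda=(g/2t)(1+O(1/t))$. With $\beta=2\lambda$,

$$t\beta^2\to\gamma,\qquad \kappa^2/t\to\gamma.$$

After dropping the bounded constant $\lambda^2-2g\lambda$, Eq. (5) becomes

$$\tilde J=N+t\Pi+S,\qquad S=\kappa X+t(e^{i\beta p}-1)\Pi,\qquad p=i(d-d^\dagger).$$

*(ii) Each fixed order is bounded.* Put $\Lambda=N+1+t(1+\Pi)$. Both $X^2$ and $p^2$ are at most $4N+2$.

The cosine part of $S$ is bounded, as a form, by $t\beta^2p^2/2$. The rest of $S$ connects even with odd phonon numbers. Its expectation value is at most

$$2(\kappa+t\beta)\,\|\psi_{\rm even}\|\,\|(4N+2)^{1/2}\psi_{\rm odd}\|.$$

Since $\kappa+t\beta=O(\sqrt t)$, we have $\pm S\le C\Lambda$. The operator $V$ is $S$ minus its block-diagonal part, and the block projections commute with $\Lambda$. Hence $\pm V\le2C\Lambda$.

In the finite matrix $h_1+t$, the even states have energy $2t+O(1)$. They are coupled to the odd states by $2\sqrt{\gamma t}\,d+o(\sqrt t)$. Eliminating them shows that the bounded eigenvalues of $h_1+t$ tend to those of

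$$(1-2\gamma)N+\tfrac12\gamma p^2$$

on the odd states $n<M$. This matrix is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. Thus $E^{(0)}=-t+O(1)$, and the gap of $h_1$ stays bounded below.

For large $t$ we have $t\beta^2<1$, and hence

$$E^{(0)}\le\langle1|\tilde J|1\rangle\le1-t+\tfrac32t\beta^2<\tfrac52-t.$$

The diagonal entries of $h_2$ are at least $n-t$ for odd $n\ge3$. For even $n$ they are at least $(1-t\beta^2)n+t-\frac12$.

Since $\gamma<1$, these estimates show that $H_0$ has a gap bounded below independently of $t$. They also show that $H_0-E^{(0)}+1\ge c'\Lambda$ for some $c'>0$. Analytic perturbation theory on a fixed circle about $E^{(0)}$ now gives

$$|E^{(n)}|\le K^n\qquad(n\ge1), \tag{23}$$

with $K$ independent of $t$. This proves the assertion about truncations.

*(iii) A bound on all orders.* Suppose that the series converges at $z=1$ along some sequence $t\to\infty$. Then $E(z)$ is holomorphic for $|z|<1$. It is an eigenvalue of $H(z)$ near $z=0$, and hence throughout the disc, by the analytic Fredholm theorem.

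Since $\kappa^2\le t$, for large $t$ we have

$$\pm V\le\tfrac12N+2\kappa^2+2t\le\tfrac12N+4t,\qquad H_0\ge N-2t.$$

It follows that

$$\operatorname{Re}H(z)\ge\tfrac12N-6t\qquad(|z|\le1). \tag{24}$$

Thus $E(z)+6t$ has nonnegative real part in the disc. Carathéodory's inequality states that the Taylor coefficients of such a function are bounded by twice its real part at the origin. It gives $|E^{(n)}|\le12t$ for all $n\ge1$.

Combining this with Eq. (23) and dominated convergence, we obtain

$$E(z)/t\to-1\qquad\text{for each fixed }0<z<1. \tag{25}$$

*(iv) The endpoint.* For real $z$, the Hellmann–Feynman formula on the analytic eigenvalue branch and Eq. (24) give

$$|E'(z)|=|\langle V\rangle|\le\tfrac12\langle N\rangle+4t\le E(z)+10t.$$

So $\ln(10+E(z)/t)$ has Lipschitz constant $1$ on $[0,1)$, for every large $t$ in the sequence.

By Abel's theorem, the sum of the series is $\lim_{z\uparrow1}E(z)$. Let $t\to\infty$ in Eq. (25), and then let $z\uparrow1$. The sum is $-t+o(t)$, which by Eq. (22) differs from $E_1$ for large $t$. ∎

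The window $t/2<g^2<t$ has a simple origin. At large hopping the exact state becomes self-trapped at $g^2=t/2$, but the variational MLF displacement remains small throughout $g^2<t$. The expansion then starts from a delocalized state, and higher orders do not correct this. The adiabatic basis avoids the problem because its unperturbed potential already contains the crossover.

The results have some limitations. The constants in Theorem 1 and Eq. (21) are explicit, but $C_T$ and $M_0$ come from a compactness argument and have not been evaluated. The hoppings $t=0.6$, $1.1$ and $2.1$ of Ref. [4] are covered by Theorem 2 with a sufficiently large block. We have not decided whether $M=2$ suffices at those values, and Theorem 3 does not contradict the numerical findings there. The prefactors in the bounds for the wave function and correlations may depend on $g$ and $t$; their rates and the energy bounds of the Corollary do not.

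In conclusion, the first excited state of the two-site Holstein model is given by a geometrically convergent perturbation series at every coupling and every hopping, with a universal ratio. The MLF basis with a fixed finite block achieves this on any bounded range of hopping, and provably fails beyond such a range. For $t>5\omega_0$ the adiabatic basis converges without any block diagonalization, and its ratio is at most $5\omega_0/t$ at all couplings.
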